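\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\rmi{\mathrm{i}}
\newcommand\rme{\mathrm{e}}
\newcommand\rmd{\mathrm{d}}
\newcommand\id{\mathrm{id}}
\newcommand\cX{\mathcal{X}}
\newcommand\cN{\mathcal{N}}
\newcommand\cK{\mathcal{K}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\title{Non-integrability of the dumbbell and point mass problem\\ on every level of energy and angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point mass and a dumbbell, or any rigid cluster of point masses, move in a plane under gravitational attraction. It is proved that, for all masses, no level of energy and angular momentum carries a non-constant meromorphic first integral. On every real level, non-constant real-analytic first integrals are excluded as well, already near a collision. The spatial dumbbell problem is shown not to be meromorphically integrable on any level with non-zero angular momentum.
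\end{abstract}

\section{Equations of motion and reduction}

A point mass $m_0$ and a rigid body move in a plane. The body consists of $N\ge2$ positive masses $m_1,\dots,m_N$ joined by massless rods, so that $N=2$ is the dumbbell. In a frame attached to the body at its centre of mass, these masses occupy distinct points $A_1,\dots,A_N$. Let $X=(X_1,X_2)$ be the position of $m_0$ in this frame, and let $\varphi$ be the angle of the frame. Put
\[
m_{\rm r}=\frac{m_0\sum_{j\ge1} m_j}{m_0+\sum_{j\ge1} m_j},\qquad
\alpha=\frac{m_{\rm r}}{\sum_{j\ge1} m_j|A_j|^2},\qquad
\mu_j=\frac{Gm_0m_j}{m_{\rm r}} .
\]
With the motion of the common centre of mass removed, the Lagrangian divided by $m_{\rm r}$ is
\[
L=\frac12|\dot X+\dot\varphi X^\perp|^2+\frac{\dot\varphi^2}{2\alpha}-V,\qquad
V=-\sum_{j=1}^N\frac{\mu_j}{R_j},
\]
where $X^\perp=(-X_2,X_1)$ and $R_j=|X-A_j|$. The momentum conjugate to $\varphi$ is the total angular momentum. Fixing its value $\gamma$ leaves two degrees of freedom, with the Hamiltonian
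\begin{equation}\label{eq:H}
H=\frac12(P_1^2+P_2^2)+\frac\alpha2(\gamma-J)^2+V,\qquad J=X_1P_2-X_2P_1 .
\end{equation}
The dumbbell Hamiltonian of \cite{MPSS}, with mass ratio $\mu$, is the case
\[
A_1=\Bigl(\frac{-\mu}{1+\mu},0\Bigr),\quad A_2=\Bigl(\frac1{1+\mu},0\Bigr),\quad
\mu_1=\frac1{1+\mu},\quad \mu_2=\frac{\mu}{1+\mu}.
\]

Below, $\alpha$ and the $\mu_j$ are arbitrary positive numbers. At least one mass lies off the centre of mass of the body. Any such mass may be labelled $m_1$, and the frame is then turned so that
\begin{equation}\label{eq:kappa}
A_1=(a,0),\qquad a>0,\qquad \kappa:=1+\alpha a^2>1 .
\end{equation}

\section{Problem}

Maciejewski, Przybylska, Simpson and Szumi\'nski \cite{MPSS} showed that the dumbbell problem is not meromorphically integrable in the Liouville sense for $\gamma=0$ and $\mu\in(0,1/2]$. They apply differential Galois theory to the collinear motions, which exist only for $\gamma=0$. Their theorem does not exclude an integral defined on a single energy level, or one that is only real-analytic. For the planar $n$-body problem, non-integrability with rational integrals on each level of energy and angular momentum, other than the zero level of both, is proved in \cite{MPC}. That proof uses homographic solutions, which the rod destroys.

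As in \cite{Combot,MPSS}, the distances are adjoined to the complex phase space to make $H$ single-valued. Write $Z=X_1+\rmi X_2$, $W=X_1-\rmi X_2$, and regard the $A_j$ as complex numbers. For $e,\gamma\in\C$, the level under study is
\[
M_{e,\gamma}=\bigl\{(X,P,R)\in\C^4\times(\C^*)^N \bigm| R_j^2=(Z-A_j)(W-\bar A_j),\ H=e\bigr\}.
\]
This variety is irreducible. Indeed, the $N$ radicands are square-free and pairwise coprime, so the variety of pairs $(X,R)$ is irreducible. Over it, $M_{e,\gamma}$ is a family of conics in the $P$-plane whose quadratic part never vanishes. The generic conic is non-degenerate, because the critical value of $H$ with respect to $P$,
\begin{equation}\label{eq:amended}
\frac{\alpha\gamma^2}{2(1+\alpha ZW)}+V,
\end{equation}
is not constant. From now on $M_{e,\gamma}$ denotes the smooth part of the level, which is therefore connected.

\begin{theorem}\label{thm:complex}
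For all masses and all $(e,\gamma)\in\C^2$, every meromorphic first integral on $M_{e,\gamma}$ is constant.
\end{theorem}

A function independent of $H$ is non-constant on some energy level, so this contains the theorem of \cite{MPSS}. No condition is imposed on the integral at infinity or at $R_j=0$.

When the dumbbell and the point move in space, the reduced system has three degrees of freedom. Its integrability on a level requires two independent commuting first integrals on that level. For $\gamma=0$ the motion is planar, and the remaining case is settled as follows.

\begin{theorem}\label{thm:space}
For all masses, all $e$ and all $\gamma\ne0$, the reduced level of the spatial dumbbell problem admits no pair of functionally independent commuting first integrals that are meromorphic in a connected neighbourhood of the planar motions $M_{e,\gamma}$.
\end{theorem}

The third result concerns real motion only.

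\begin{theorem}\label{thm:real}
Let $(e,\gamma)\in\R^2$, and let $r>0$ be small. For all masses, every real-analytic first integral on the real manifold
\[
\mathcal U_r=\{(X,P)\in\R^4\mid H=e,\ 0<|X-A_1|<r\}
\]
is constant.
\end{theorem}

By analyticity, the same holds on the component of the regular part of the real level that contains $\mathcal U_r$. If $e\geq\alpha\gamma^2/2$, then by \eqref{eq:amended} the level is a circle bundle over the punctured plane, and this component is the whole level. A real level may also have components that stay away from collisions, and Theorem~\ref{thm:real} makes no claim about them.

Several ideas in the proofs are borrowed. Integrals of a perturbation over complex loops are a classical obstruction to integrability; see \cite{Kozlov} and, for the restricted three-body problem, \cite{Yagasaki}. The convergence of iterated commutators is due to Ghys \cite{Ghys}. Section~\ref{sec:space} adapts the lowest-order-term argument of Ziglin \cite{Ziglin}. Section~\ref{sec:real} uses McGehee's blow-up \cite{McGehee}, which here produces the collision manifold of the anisotropic Kepler problem \cite{CL,Devaney}. That problem was met in other constrained systems in \cite{SP}. The closest precedent for Theorem~\ref{thm:real} is Shibayama's criterion \cite{Shibayama} for homogeneous potentials. It relies on spiralling on the collision manifold, which here occurs only for $\kappa>9/8$.

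\section{Complex particular solutions and their holonomy}\label{sec:complex}

This section proves Theorem~\ref{thm:complex}. Every complex level contains solutions with arbitrarily large momenta, and these are close to free motions of zero kinetic energy. To reach them, replace $P$ by $P/\eta$. For each $\eta\neq0$ this identifies $M_{e,\gamma}$, together with its phase curves, with the zero level of $T_\eta+\eta^2V$, where
\[
T_\eta=\frac12(P_1^2+P_2^2)+\frac\alpha2(\eta\gamma-J)^2-\eta^2e .
\]
Thus $\eta$ only selects a region of one fixed level.

The flow of $T_\eta$ is a translation combined with a rotation, so it is entire in time, and it commutes with the rotations generated by $J$. Fix $\beta$ with $\beta^2=-1/\alpha$. For $(E,J,\eta)$ near $(0,1,0)$, there is a unique $b$ near $\beta$ such that $T_\eta=E$ at the point $X=(b,0)$, $P=(0,J/b)$. Move this point by the flow of $T_\eta$ for time $t$, and rotate it through the angle $\theta$. The initial points lie on the Lagrangian surface $X_2=P_1=0$. Hence $(t,E)$ and $(\theta,J)$ are canonical pairs of local coordinates. For $E=\eta=0$ one has $b=\beta$ and
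\begin{equation}\label{eq:null}
Z=\beta(1-\rmi s)\rme^{\rmi(s+\theta)},\qquad
W=\beta(1+\rmi s)\rme^{-\rmi(s+\theta)},\qquad s=\alpha Jt .
\end{equation}
Let $V_0(s,\theta)$ be the potential evaluated on \eqref{eq:null}. Solving $E+\eta^2V=0$ for $E$, and taking $t$ as the independent variable, gives
\begin{equation}\label{eq:red}
\frac{\rmd}{\rmd t}(\theta,J)=\cX_K,\qquad K=-E=\eta^2V_0(\alpha Jt,\theta)+O(\eta^3),
\end{equation}
where $\cX_K=(\partial_JK,-\partial_\theta K)$.

Fix $\theta_0$, and let $c$ be a loop in the $s$-plane that avoids the zeros of the $R_j(s,\theta_0)$ and along which every $R_j$ returns to its initial branch. Integration of \eqref{eq:red} along $t\in c/\alpha$ defines the holonomy map $g_c$ on a polydisc $B$ about $(\theta_0,1)$. It is symplectic and holomorphic in $\eta$, and
\begin{equation}\label{eq:hol}
g_c=\id+\eta^2\cX_{\Pi_c(\theta)/(\alpha J)}+O(\eta^3),\qquad
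\Pi_c(\theta)=\oint_cV_0(s,\theta)\,\rmd s .
\end{equation}
For $\eta\ne0$, the polydisc parametrises a transversal to the flow in $M_{e,\gamma}$. A non-constant meromorphic first integral restricts to a non-constant meromorphic function $F$ on $B$ with $F\circ g_c=F$.

\begin{lemma}\label{lem:periods}
There are a point $\theta_*$, a nearby point $\theta_0$, and two such loops $c_1,c_2$ with a common base point, whose periods have the following form in $x=\theta-\theta_*$. The period $\Pi_1$ is holomorphic and non-zero at $x=0$, and
\[
\Pi_2=\pm\frac{1}{\pi\rmi}\,\Pi_1\log x+(\text{a function holomorphic at }x=0).
\]
\end{lemma}

\begin{proof}
On \eqref{eq:null} one has $ZW=\beta^2(1+s^2)$. Take $s_*=\rmi\sqrt\kappa$, so that $ZW=a^2$, and choose $\theta_*$ with $Z(s_*,\theta_*)=a$. Then also $W=a$, so the curve passes through $A_1$, and the other $R_j$ do not vanish there. Since
\[
\partial_sZ=\frac{sZ}{1-\rmi s},\quad \partial_sW=\frac{sW}{1+\rmi s},\quad
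\partial_\theta Z=\rmi Z,\quad \partial_\theta W=-\rmi W,
\]
the equations $Z=a$ and $W=a$ have simple roots $s_1(x)$ and $s_2(x)$ near $s_*$, with
\[
s_1-s_2=-2\rmi x/s_*+O(x^2).
\]

By Hadamard's factorisation theorem, $Z(s,\theta_*)-a$ has infinitely many zeros, and the non-zero ones are simple. At such a zero $W=\beta^2(1+s^2)/a$, which equals some $\bar A_j$ for only finitely many $s$. Hence $R_1^2$ has a simple zero $s_3$ at which no other $R_j$ vanishes.

Join $s_*$ to $s_3$ by a simple arc avoiding all other zeros of the $R_j$. In a thin simply connected neighbourhood of the arc, and for small $x$,
\[
V_0=\frac{h(s,x)}{\sqrt{(s-s_1)(s-s_2)(s-s_3)}}+(\text{a holomorphic function}),
\]
where $s_3=s_3(x)$ and $h$ is holomorphic without zeros. Let $c_1$ encircle $s_1,s_2$, and let $c_2$ encircle $s_2,s_3$. Joining them to a common base point does not change the periods. The loop $c_1$ can be kept fixed as $x\to0$, and the residue theorem gives $\Pi_1(0)=\pm2\pi\rmi\,h(s_*,0)/\sqrt{s_*-s_3}\ne0$.

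When $x$ goes once around $0$, the points $s_1,s_2$ make a full turn about each other. By the Picard--Lefschetz formula, $\Pi_2$ changes by $\pm2\Pi_1$. Thus $\Pi_2\mp(\pi\rmi)^{-1}\Pi_1\log x$ is single-valued. It grows at most logarithmically, so it is holomorphic.
\end{proof}

Write $[f,g]=f\circ g\circ(g\circ f)^{-1}$, and define
\[
f_0=g_{c_1},\qquad f_1=[g_{c_1},g_{c_2}],\qquad f_{n+1}=[f_{n-1},f_n].
\]
By Lemma~\ref{lem:ghys}, there are $\eta_0>0$ and a smaller polydisc $B'$ such that all the $f_n$ are holomorphic on $B'\times\{|\eta|<\eta_0\}$ and converge uniformly to the identity.

None of the $f_n$ is the identity for all $\eta$. To see this, note that the commutator of $\id+\eta^m\cX_C+\cdots$ and $\id+\eta^n\cX_D+\cdots$ is $\id\pm\eta^{m+n}\cX_{\{C,D\}}+\cdots$. Therefore
\[
f_n=\id+\eta^{2p_n}\cX_{C_n}+O(\eta^{2p_n+1}),\qquad C_{n+1}=\pm\{C_{n-1},C_n\},
\]
where $p_0=1$, $p_1=2$ and $p_{n+1}=p_{n-1}+p_n$. Say that a function has \emph{type} $p$ if it equals $J^{1-2p}x^{1-p}u(x)$, with $u$ holomorphic and non-zero at $0$. The function $C_0=\Pi_1/(\alpha J)$ has type $1$. By Lemma~\ref{lem:periods},
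\[
C_1=\pm\alpha^{-2}J^{-3}(\Pi_1\Pi_2'-\Pi_1'\Pi_2)
\]
has type $2$, since the logarithms cancel and a simple pole remains. Moreover,
\[
\{J^{1-2p}x^{1-p},\,J^{1-2q}x^{1-q}\}=(p-q)\,J^{1-2(p+q)}x^{1-(p+q)} .
\]
So the bracket of functions of distinct types $p$ and $q$ has type $p+q$. By induction $C_n$ has type $p_n$, and in particular $\cX_{C_n}\neq0$.

For each $n$, the values of $\eta$ with $f_n=\id$ thus form a discrete set. Fix $\eta$, with $0<|\eta|<\eta_0$, outside the countable union of these sets. Then $f_n\to\id$, while $f_n\ne\id$ for every $n$.

Suppose that a non-constant meromorphic first integral exists. Its restriction $F$ is invariant under all the $f_n$. Near a point of $B'$ where $F$ is holomorphic and $\rmd F\ne0$, complete $F$ to canonical coordinates $(F,Q)$. For large $n$, the map $f_n$ sends a fixed small neighbourhood of this point into the chart. It preserves both $F$ and $\rmd F\wedge\rmd Q$, so it has the form
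\[
(F,Q)\longmapsto(F,\,Q+\tau_n(F)).
\]
Such maps commute. Hence $f_{n+1}=\id$ for large $n$, first near the point and then on $B'$. This contradiction proves Theorem~\ref{thm:complex}.

\section{The spatial dumbbell}\label{sec:space}

In space, a reduced configuration consists of the relative position of $m_0$ and a unit vector along the rod. Let $(L_1,L_2,L_3)$ be the total angular momentum. The reduced level is the set
\[
L_1=L_2=0,\qquad L_3=\gamma,\qquad H=e,
\]
taken modulo rotations about the third axis and complexified as before. The planar motions are the fixed points of the reflection in the plane orthogonal to this axis.

Since $\{L_1,L_2\}=\gamma\ne0$, the equations $L_1=L_2=0$ define a symplectic submanifold. Near $M_{e,\gamma}$, the reduced level is therefore a five-dimensional manifold, in which $M_{e,\gamma}$ is invariant and has codimension two. A local transversal to the flow is a symplectic four-manifold, and Poisson brackets of first integrals are computed on it. The planar motions cut out a symplectic surface $\xi_1=\xi_2=0$ in this transversal.

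For a non-zero meromorphic function $F$, let $\ord F$ be its order in $\xi$, and let $F^\circ$ be its lowest-order term. This is a meromorphic function on the normal bundle of $M_{e,\gamma}$, rational and homogeneous of degree $\ord F$ on the fibres. The bundle is algebraic, so in a rational frame $F^\circ\in\cK(\xi_1,\xi_2)$, where $\cK$ is the field of meromorphic functions on $M_{e,\gamma}$. If $F$ is a first integral, then $F^\circ$ is a first integral of the linearised flow. By Theorem~\ref{thm:complex}, the only first integrals in $\cK$ are constants.

Suppose that $F_1,F_2$ are independent commuting first integrals. All elements of the field $\mathcal F=\C(F_1,F_2)$ are first integrals and commute. There are two cases.

\emph{Every non-zero element of $\mathcal F$ has order zero.} Then $F_1^\circ,F_2^\circ$ are algebraically independent over $\C$, since a relation would produce an element of positive order. They lie in $\cK(\xi_1/\xi_2)$, so they are algebraically dependent over $\cK$. Take a shortest $\cK$-linear relation among their monomials, with one coefficient equal to $1$. Differentiation along the flow gives a shorter relation, which must be trivial. So all the coefficients are first integrals, hence constants. This is a contradiction.

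\emph{Some $F\in\mathcal F$ has order $m\neq0$.} One may assume that $m>0$. For $G\in\mathcal F$ functionally independent of $F$, put $n=\ord G$ and
\[
\omega(G)=\ord(\rmd F\wedge\rmd G)-m-n\ \ge 0,
\]
where each $\rmd\xi_i$ is given order $1$. The term of order $m+n-2$ in $\{F,G\}$ is a non-zero multiple of the Jacobian of $F^\circ,G^\circ$ with respect to $\xi_1,\xi_2$. This Jacobian therefore vanishes. By Euler's identity, $(G^\circ)^m/(F^\circ)^n$ is independent of $\xi$, so it is a constant $c$. The function $\widetilde G=G^m/F^n-c$ then has positive order, and
\[
\rmd F\wedge\rmd\widetilde G=mG^{m-1}F^{-n}\,\rmd F\wedge\rmd G .
\]
Thus $\widetilde G$ is independent of $F$, and $\omega(\widetilde G)=\omega(G)-\ord\widetilde G<\omega(G)$. A non-negative integer cannot decrease indefinitely, so Theorem~\ref{thm:space} is proved.

\section{Real motion near a collision}\label{sec:real}

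This section proves Theorem~\ref{thm:real}. Put $\varepsilon=\kappa-1>0$, and make the canonical change
\[
X=A_1+(q_1,\sqrt\kappa\,q_2),\qquad P=(p_1,p_2/\sqrt\kappa).
\]
Since $J=aP_2+O(|q||p|)$,
\[
H=\frac12|p|^2-\frac{\mu_1}{\sqrt{q_1^2+\kappa q_2^2}}+O(1+|p|+|q||p|^2).
\]
The remainder is analytic in $q$ and quadratic in $p$. The rod thus makes the collision anisotropic, while $e$, $\gamma$ and the positions of the other masses are absent from the leading terms.

With $\mathbf n=(\cos\vartheta,\sin\vartheta)$, set
\[
q=\rho^2\mathbf n,\qquad p=\frac w\rho\,(-\cos\chi\,\mathbf n+\sin\chi\,\mathbf n^\perp),\qquad
U(\vartheta)=\frac{\mu_1}{\sqrt{1+\varepsilon\sin^2\vartheta}} .
\]
The equation $H=e$ determines $w=\sqrt{2U}+O(\rho)$ analytically. So $(\rho,\vartheta,\chi)$ are coordinates on the connected manifold $\mathcal U_r$. In the time given by $\rmd t=2\rho^3\rmd\tau/w$, the equations extend analytically to $\rho=0$:
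\begin{equation}\label{eq:blow}
\begin{gathered}
\rho'=-\rho\,(\cos\chi+O(\rho)),\qquad \vartheta'=2\sin\chi+O(\rho),\\
\chi'=\sin\chi+\frac{U_\vartheta}{U}\cos\chi+O(\rho).
\end{gathered}
\end{equation}
The \emph{limit system} is \eqref{eq:blow} with the $O(\rho)$ terms deleted. Let $Y$ be the vector field on the torus $\Lambda=\{\rho=0\}$.

The function $v=-\sqrt{2U}\cos\chi$ satisfies $Yv=\sqrt{2U}\sin^2\chi$, and it increases strictly along non-constant orbits. Hence every orbit of $Y$ tends to an equilibrium in each time direction. The maps
\[
\vartheta\mapsto\vartheta+\pi,\qquad(\vartheta,\chi)\mapsto(-\vartheta,-\chi),\qquad\chi\mapsto\chi+\pi
\]
generate a group $\Gamma$ of order $8$. The first two preserve $Y$ and $\cos\chi$, and the third changes the sign of both.

On $\chi=0$ there are two sources, at $\vartheta=0,\pi$, with eigenvalues $\lambda_1,\lambda_2$. There are also two saddles, at $\vartheta=\pm\pi/2$, with eigenvalues $\sigma$ and $1-\sigma$. Here
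\begin{equation}\label{eq:eig}
\lambda_{1,2}=\frac{1\mp\delta}2,\quad \sigma=\frac{1+\Delta}2\in(1,2),\quad
\delta=\sqrt{9-8\kappa},\quad \Delta=\sqrt{9-8/\kappa}.
\end{equation}
The remaining equilibria are their images on $\chi=\pi$, namely two sinks and two saddles.

Call the stable branches of the saddles on $\chi=0$, and their images under $\Gamma$, \emph{short separatrices}. Call the unstable branches of these saddles, and their images, \emph{long separatrices}. The group $\Gamma$ is transitive on each kind. By the monotonicity of $v$, a short separatrix joins a saddle to a source or a sink without meeting $v=0$.

Part (i) of the next lemma is known from the anisotropic Kepler problem \cite{CL,Devaney}. Its proof is included because part (ii) uses the same estimate.

\begin{lemma}\label{lem:conn}
\emph{(i)} Every long separatrix joins a saddle to a source or a sink.

\emph{(ii)} If $0<\delta<1$, then a branch of the strong unstable manifold of a source is not a separatrix. It tends to a sink, and it does not lie in the strong stable manifold of that sink.
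\end{lemma}

\begin{proof}
It suffices to show that the unstable branches of the saddles on $\chi=0$, and the strong unstable branches in (ii), cross $v=0$ at points where $\sin\chi\sin2\vartheta>0$. Indeed, the map $\chi\mapsto\chi+\pi$ then shows that the corresponding stable branches cross $v=0$ where $\sin\chi\sin2\vartheta<0$, and an orbit crosses $v=0$ at most once. By symmetry, it is enough to follow the branches leaving $(\pi/2,0)$ and $(0,0)$ with $\chi>0$, and to show that they cross at $\vartheta\in(\pi,3\pi/2)$ with $\chi=\pi/2$. While $\sin\chi>0$,
\begin{equation}\label{eq:v}
\frac{\rmd v}{\rmd\vartheta}=\frac12\sqrt{2U-v^2}.
\end{equation}

For the saddle, put $\psi=\vartheta-\pi/2$ and $u=-v/\sqrt{2U(\pi/2)}$. Then $u=1-\sigma\psi^2/8+O(\psi^3)$, and
\[
\frac{\rmd u}{\rmd\psi}=-\frac12\sqrt{\widetilde U-u^2},\qquad
\widetilde U=(\cos^2\psi+\kappa^{-1}\sin^2\psi)^{-1/2}\ge1 .
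\]
As long as $0\le u<1$, the root is positive, and so is $\sin\chi$. The function $\arccos u$ grows at a rate greater than $1/2$ almost everywhere. Hence $u$ vanishes at some $\psi<\pi$.

On the other hand, $\sqrt{\cos\psi}$ solves the same equation with $\widetilde U$ replaced by $1/\cos\psi$, which is larger on $(0,\pi/2)$. Since $\sigma<2$, one has $u>\sqrt{\cos\psi}$ for small $\psi>0$. By comparison, this persists on $(0,\pi/2)$. The slope of $u$ is finite at $\pi/2$, whereas that of $\sqrt{\cos\psi}$ is not, so $u(\pi/2)>0$. The crossing therefore has $\psi\in(\pi/2,\pi)$, as required.

For the source, $0<\varepsilon<1/8$. The strong branch starts with slope $\rmd\chi/\rmd\vartheta=\lambda_2/2>1/4$ and obeys
\[
\frac{\rmd\chi}{\rmd\vartheta}=\frac12-\frac{\varepsilon\sin\vartheta\cos\vartheta}{2(1+\varepsilon\sin^2\vartheta)}\cot\chi .
\]
On the segment $\chi=\vartheta/4$, $0<\vartheta\le\pi/2$, the right-hand side exceeds $1/2-2\varepsilon>1/4$. So the branch stays above this segment. For $\pi/8\le\chi\le\pi/2$, the right-hand side is at least $1/2-(\varepsilon/4)\cot(\pi/8)>3/8$. Hence $\chi$ reaches $\pi/2$ at some $\vartheta<3\pi/2$. Finally, $U\le U(0)$ and \eqref{eq:v} show that $\arccos(-v/\sqrt{2U(0)})$ grows at a rate less than $1/2$ almost everywhere. So the crossing has $\vartheta>\pi$.
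\end{proof}

By symmetry, two short and two long separatrices issue from each source. Also, the basins of the sources and sinks cover the connected set $\Lambda^*$ obtained from $\Lambda$ by deleting the four saddles.

By the Poincar\'e--Dulac theorem \cite{IY}, near a source or a sink there are analytic coordinates $y_1,y_2$ in which $Y/\cos\chi$ becomes
\begin{equation}\label{eq:N}
\cN=\lambda_1y_1\partial_1+(\lambda_2y_2+\nu y_1^n)\,\partial_2 .
\end{equation}
Here $\nu=0$ unless $\lambda_2=n\lambda_1$ for an integer $n\ge1$. If $\delta=0$, then $\nu\ne0$, since the linearisation is not scalar. If $\delta$ is not real, then $y_2=\bar y_1$. If $0<\delta<1$, the strong manifold is $y_1=0$.

\begin{lemma}\label{lem:lead}
Suppose that $\mathcal U_r$ carries a non-constant real-analytic first integral $F$. Then there are $d\in\C$ with $\re d>0$ and a $\Gamma$-invariant real-analytic function $f\colon\Lambda^*\to\C$, not identically zero, such that
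\begin{equation}\label{eq:f}
Yf=d\,f\cos\chi .
\end{equation}
\end{lemma}

\begin{proof}
Near a source or a sink, Lemma~\ref{lem:pass} gives
\begin{equation}\label{eq:exp}
F=F_*+\Phi+O(\rho^{d_0+\varsigma}),\qquad
\Phi=\sum_{\re d=d_0}\ \sum_j\rho^d(\log\rho)^jf_{d,j}(\vartheta,\chi).
\end{equation}
Here $F_*$ is a constant and $d_0,\varsigma>0$. The sum is finite, has analytic coefficients, and is a non-zero first integral of the limit system.

Over a bounded time interval, the flows of \eqref{eq:blow} and of the limit system differ by $O(\rho)$ in the coordinates $(\log\rho,\vartheta,\chi)$. Extend $\Phi$ to the whole basin as a first integral of the limit system. It keeps its form, and \eqref{eq:exp} holds locally uniformly there, for some $\varsigma\in(0,1)$.

A non-zero sum of the type $\Phi$ is not $o(\rho^{d_0})$ as $\rho\to0$. Hence $F_*$, $d_0$ and $\Phi$ agree wherever two basins overlap, and $\Phi$ is defined over all of $\Lambda^*$. Choose an exponent $d$ that occurs, and the largest $j$ with $f_{d,j}\not\equiv0$. Then $\rho^df_{d,j}$ is a first integral of the limit system, which is equation \eqref{eq:f}. That equation is invariant under $\Gamma$. The product of the eight translates of $f_{d,j}$ is the required function, with exponent $8d$.
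\end{proof}

It remains to show that no such $f$ exists. By \eqref{eq:f}, the order of vanishing of $f$ along an orbit is the same at all its points. Let $k\ge0$ be this order for the short separatrices, and $l\ge0$ for the long ones.

Near a saddle on $\chi=0$, take analytic coordinates $(\xi,\zeta)$ in which the stable manifold is $\xi=0$ and the unstable one is $\zeta=0$. The function $g=f/(\xi^k\zeta^l)$ is analytic away from the saddle. Its logarithmic derivative along $Y/\cos\chi$ is
\[
d-k\sigma+l(\sigma-1)+O(|\xi|+|\zeta|).
\]
Consider orbits passing from near a point of the stable manifold to near a point of the unstable one, both points being chosen with $g\neq0$. The passage time tends to infinity, while the integral of $|\xi|+|\zeta|$ and the increment of $\log g$ stay bounded. Consequently
\begin{equation}\label{eq:d}
d=k\sigma-l(\sigma-1)=\frac{k+l}2+\frac{k-l}2\,\Delta .
\end{equation}
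Since $\re d>0$, it follows that $k\ge1$.

Near a source, \eqref{eq:f} reads $\cN f=d\,f$. Hence $f$ is a polynomial made of monomials $y_1^iy_2^j$ with
\begin{equation}\label{eq:d2}
i\lambda_1+j\lambda_2=d .
\end{equation}
If $\nu\ne0$, the nilpotent part of $\cN$ must annihilate $f$, so $f$ is a multiple of $y_1^i$. Three cases are possible.

\emph{The number $\delta$ is not real.} By \eqref{eq:d2}, $f$ is a single monomial in $y_1$ and $\bar y_1$. It has no zeros near the source other than the source itself. This contradicts $k\ge1$.

\emph{The number $\delta$ is real and irrational.} Again $f$ is a multiple of one monomial $y_1^iy_2^j$. By Lemma~\ref{lem:conn}(ii), no separatrix lies on $y_1=0$. The two short separatrices are zeros of $f$, so they are the two halves of $y_2=0$, and $j=k$. The long separatrices then lie on neither axis, so $l=0$. By symmetry, the same description holds at the sinks. A branch of $y_1=0$ arrives at a sink along neither axis, again by Lemma~\ref{lem:conn}(ii). So $f$ does not vanish on this branch, and $i=0$. Equations \eqref{eq:d} and \eqref{eq:d2} now give $k\sigma=k\lambda_2$. This is impossible, because $\lambda_2<1<\sigma$.

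\emph{The number $\delta$ is rational.} Then $d$ is rational by \eqref{eq:d2}, while $\Delta$ is irrational by Lemma~\ref{lem:arith}. Thus \eqref{eq:d} forces $d=k=l$, and $f$ vanishes to order $k$ on four distinct orbits issuing from the source. A power of $y_1$ vanishes on only two, so $\nu=0$ and $\delta>0$.

Write $\lambda_2/\lambda_1=n_2/n_1$ in lowest terms. Up to a constant, $f$ is a product of factors $y_1$, $y_2$ and $y_2^{n_1}-cy_1^{n_2}$ with $c\neq0$. Each factor vanishes on at most two real orbits issuing from the source, and it vanishes simply there. Distinct factors have no such orbit in common. The factor $y_1$ vanishes on no separatrix. Hence at least two of the other factors occur with multiplicity $k$. Each of them contributes at least $k\lambda_2$ to $d$, so
\[
d\ge2k\lambda_2=k(1+\delta)>k=d .
\]
This last contradiction completes the proof of Theorem~\ref{thm:real}.

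\appendix

\section{Commutators of maps close to the identity}

The following is a form of an observation of Ghys \cite{Ghys}. Let $B_r\subset\C^2$ be concentric polydiscs of radius $r$, and let $\|\cdot\|_r$ be the supremum norm on $B_r$.

\begin{lemma}\label{lem:ghys}
If holomorphic maps $f_0,f_1\colon B_r\to\C^2$ are sufficiently close to the identity, then all the maps $f_{n+1}=[f_{n-1},f_n]$ are defined on $B_{r/2}$ and converge uniformly to the identity. They inherit holomorphic dependence on parameters.
\end{lemma}

\begin{proof}
Let $f=\id+\phi$ and $g=\id+\psi$, and let $0<\tau<r$. Suppose that $\|\phi\|_r,\|\psi\|_r\le\tau/c_0$, where $c_0$ is a large absolute constant. By the contraction principle, $(g\circ f)^{-1}$ is defined on $B_{r-\tau}$ with values in $B_{r-\tau/2}$. One has
\[
[f,g]-\id=\bigl((\phi\circ g-\phi)-(\psi\circ f-\psi)\bigr)\circ(g\circ f)^{-1},
\]
and Cauchy's estimate gives
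\[
\|[f,g]-\id\|_{r-\tau}\le c_0\,\tau^{-1}\|\phi\|_r\|\psi\|_r .
\]
Put $\epsilon_*=r/(64c_0)$, and assume that $f_0,f_1$ are within $\epsilon_*/4$ of the identity. Use $\tau=2^{-n-2}r$ when constructing $f_{n+1}$. By induction, $f_n$ is within $4^{-n}\epsilon_*$ of the identity, and the total loss of radius is at most $r/4$. All the operations preserve holomorphic dependence on parameters.
\end{proof}

\section{Expansion of a first integral near a source or a sink}

In the coordinates \eqref{eq:N}, with $\rho$ as the independent variable, system \eqref{eq:blow} takes the form
\begin{equation}\label{eq:pass}
\rho\,\frac{\rmd y}{\rmd\rho}=-\cN(y)+\rho\,S(\rho,y),
\end{equation}
where $S$ is analytic. The flow of $-\cN$ is
\[
\phi^t(y)=\bigl(\rme^{-\lambda_1t}y_1,\ \rme^{-\lambda_2t}(y_2-\nu t\,y_1^n)\bigr).
\]
Assign the weight $\re\lambda_i>0$ to $y_i$.

\begin{lemma}\label{lem:pass}
A non-constant real-analytic first integral $F$ of \eqref{eq:pass}, defined for small $\rho>0$ and small $y$, has an expansion \eqref{eq:exp}, uniformly for $y$ near $0$.
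\end{lemma}

\begin{proof}
First, an analytic change $z=y+O(\rho)$ is made so that each component $S_i$ contains only monomials in $z$ of weight greater than $\re\lambda_i$. This takes three steps.

\begin{enumerate}
\item The equilibrium has an analytic invariant curve transverse to $\rho=0$, its one-dimensional stable or unstable manifold. Moving this curve to $z=0$ removes the terms independent of $z$.
\item The numbers $\lambda_1,\lambda_2$ do not differ by a non-zero integer. So an analytic linear change, equal to the identity at $\rho=0$, reduces the Fuchsian linear part to its value at $\rho=0$ \cite{IY}.
\item The only unwanted terms left are $S_{2j}(\rho)z_1^j$ in $S_2$, where $\delta$ is real and $2\le j\le\lambda_2/\lambda_1$. They are removed in increasing order of $j$ by $z_2\mapsto z_2+h(\rho)z_1^j$, where
\[
\rho h'+(\lambda_2-j\lambda_1)h=-\rho S_{2j},\qquad h(0)=0 .
\]
This equation has a convergent power series solution, since $\lambda_2-j\lambda_1\ge0$.
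\end{enumerate}

Fix a small $\rho_1>0$. Follow the solution through a point $(\rho_0,y)$ up to $\rho=\rho_1$. Put $\rho=\rho_0\rme^t$, $T=\log(\rho_1/\rho_0)$ and $z=\phi^t(\zeta)$. By the condition on weights, there is $\varsigma_1\in(0,1)$ such that
\[
\frac{\rmd\zeta}{\rmd t}=\rho\,\bigl(D\phi^t(\zeta)\bigr)^{-1}S(\rho,\phi^t(\zeta))=O\bigl(\rho_0\rme^{(1-\varsigma_1)t}\bigr)
\]
as long as $\zeta$ stays in a fixed small ball. The integral of this bound over $[0,T]$ is $O(\rho_0^{\varsigma_1})$. Hence $\zeta$ does stay in the ball, and $\zeta(T)=y+O(\rho_0^{\varsigma_1})$.

Let $G(z)$ be the restriction of $F$ to $\rho=\rho_1$. It is analytic at $0$ and non-constant. Write $G=G(0)+G_0+\cdots$, where $G_0\neq0$ collects the monomials of least positive weight $d_0$. Then, for some $\varsigma>0$,
\[
F(\rho_0,y)=G\bigl(\phi^T(\zeta(T))\bigr)=G(0)+G_0\bigl(\phi^T(y)\bigr)+O(\rho_0^{d_0+\varsigma}).
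\]
The function $\Phi(\rho,y)=G_0\bigl(\phi^{\log(\rho_1/\rho)}(y)\bigr)$ has the form stated in \eqref{eq:exp}. It is non-zero and constant along the solutions of $\rho\,\rmd y/\rmd\rho=-\cN(y)$.
\end{proof}

\section{The eigenvalues are not simultaneously rational}

\begin{lemma}\label{lem:arith}
If $\kappa>1$, the numbers $\delta$ and $\Delta$ in \eqref{eq:eig} are not both rational.
\end{lemma}

\begin{proof}
Suppose that they are. Then $0\le\delta<1$ and $(9-\delta^2)(9-\Delta^2)=64$. The value $\delta=0$ gives $\Delta^2=17/9$, so $\delta>0$. Therefore $x=9\delta^2$, $y=9\delta\Delta(9-\delta^2)$ is a rational point with $0<x<9$ on the elliptic curve
\[
\mathcal E:\quad y^2=x(x-17)(x-81)=x(x^2-98x+1377).
\]

The rank of $\mathcal E$ is found by descent through a $2$-isogeny \cite[Ch.~III]{ST}. For a curve $y^2=x(x^2+Ax+B)$, consider the square-free divisors $B_1$ of $B$ for which
\[
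w^2=B_1u^4+Au^2v^2+(B/B_1)v^4
\]
has an integer solution with $\gcd(u,v)=1$. They form a group modulo squares. If $n_1$ and $n_2$ are the orders of these groups for $\mathcal E$ and for the isogenous curve $\mathcal E'\colon y^2=x(x^2+196x+4096)$, then $2^{\operatorname{rank}\mathcal E}=n_1n_2/4$.

For $\mathcal E$, negative $B_1$ give no real solutions, so the group lies in $\{1,3,17,51\}$. The value $3$ requires
\[
w^2=(3u^2-17v^2)(u^2-27v^2).
\]
The right-hand side is $3$ modulo $4$ if $u,v$ have opposite parity, and $12$ modulo $16$ if both are odd. So $3$ is excluded, and $n_1\le2$. For $\mathcal E'$, the group lies in $\{\pm1,\pm2\}$. The value $2$ requires
\[
w^2=2u^4+196u^2v^2+2048v^4 ,
\]
and the right-hand side is $2$ modulo $3$. So $n_2\le2$, and the rank is zero.

The curve $\mathcal E$ has good reduction modulo $5$, with eight points. It therefore has at most eight rational points. These are the point at infinity and
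\[
(0,0),\quad(17,0),\quad(81,0),\quad(9,\pm72),\quad(153,\pm1224).
\]
None of them has $0<x<9$.
\end{proof}

\end{document}
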